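\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,url}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\dd}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title{Ramanujan Type Congruences for Quotients of Klein Forms via Orders at the Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huber, Mayes, Opoku and Ye listed the quotients of Klein forms of weight at most $5$ and prime level $5\le p\le19$ that satisfy Ramanujan type congruences modulo all powers of $p$. Their proof examines more than nineteen million exponent vectors. We replace that computation by arguments that can be checked by hand from standard tables of newforms. For $p=5,11,13,19$ we prove their theorem in full. For $p=7$ and $17$ it is false as stated, and we supply $25$ missing products. We prove every congruence on the corrected list. We also prove that this list is complete, except in the single case of level $17$ and weight $3$.
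\end{abstract}
\maketitle

\section{Introduction}

Write $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$. The coefficients of $\eta_p^p/\eta_1$ count $p$-core partitions, and for $p=5,7,11$ Garvan, Kim and Stanton \cite{GKS} showed that the coefficient of $q^{p^jn}$ is divisible by $p^j$. Huber, Mayes, Opoku and Ye \cite{HMOY} asked which of the series
\[
f_{a_0,\ldots,a_m}=q^{\ell}(q^p;q^p)_\infty^{a_0}\prod_{i=1}^m(q^i,q^{p-i};q^p)_\infty^{a_i},\qquad m=\frac{p-1}2,\quad a_i\in\Z,
\]
share this property. Here $p\ge5$ is prime, and $k,b,\ell$ are defined by
\begin{equation}\label{ell}
a_0=2k,\qquad 12b=k+\sum_{i=1}^ma_i,\qquad \ell=pb-\sum_{i=1}^m\frac{i(p-i)}{2p}\,a_i .
\end{equation}

\begin{Definition}
A \emph{product} is a series $f_{a_0,\ldots,a_m}$ that lies in $M_k=M_k(\Gamma_1(p))$. It satisfies a \emph{Ramanujan type congruence} if its coefficient of $q^{p^jn}$ is divisible by $p^j$ for all $j,n\ge1$.
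\end{Definition}

Two families occur at every level. With $[r]=(q^r,q^{p-r};q^p)_\infty/(q^p;q^p)_\infty^2$, they are
\[
A_{r,s}=q^r\frac{[s-r][s+r]}{[r]^2[s]^2}\quad(1\le r<s\le m),\qquad B_r=q^r\frac{[2r]}{[r]^4}\quad(1\le r\le m).
\]

\begin{Theorem}\label{main}
Let $5\le p\le19$ and $1\le k\le5$. The following products satisfy Ramanujan type congruences, where $\ell_i\ge1$ and $b\ge0$ denote integers.
\begin{enumerate}
\item All $A_{r,s}$ and $B_r$. For $B_r$ the congruences hold modulo $p^{2j}$.
\item For $p=5$, those with $a_i=5\ell_i+11b-3k$ for $i=1,2$, where $\ell_1+\ell_2+2b=k$.
\item For $p=7$, those with
\[
(a_1,a_2,a_3)=(2\ell_1-\ell_2,\,2\ell_2-\ell_3,\,2\ell_3-\ell_1)+(5b-k)(1,1,1),\qquad \ell_1+\ell_2+\ell_3+3b=2k,
\]
subject to $7\mid\ell_1+2\ell_2+4\ell_3$ when $(k,b)=(5,0)$.
\item The forms $\eta_1^4\eta_{11}^4$, $\eta_{11}^{11}/\eta_1$, $\eta_1^4\eta_{17}^4$, and, for $p=13$, the six products obtained from $f_{6,-3,-1,2,-3,2,0}$ by permuting $a_1,\ldots,a_6$ by the powers of the cycle $(1,2,4,5,3,6)$.
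\end{enumerate}
If $(p,k)\ne(17,3)$, no other product satisfies a Ramanujan type congruence.
\end{Theorem}

The main theorem of \cite{HMOY}, Theorem 1.4 there, has one part for each prime. Its list agrees with ours apart from two omissions. At level $17$ it omits $\eta_1^4\eta_{17}^4=f_{8,4,\ldots,4}$. At level $7$ it omits the $24$ products with $a_0=10$, for which $(a_1,a_2,a_3)$ is a cyclic shift of one of
\[
(3,-4,-4),\ (10,-4,-11),\ (9,1,-3),\ (6,3,-2),\ (7,0,0),\ (3,5,-1),\ (4,2,1),\ (8,6,5).
\]
Thus Theorem \ref{main} proves four of the six parts and disproves the other two. It contains every assertion of that theorem that it does not refute, with one exception: \emph{we do not prove that the $B_r$ are the only examples of level $17$ and weight $3$.}

In \cite{HMOY} the congruences come from explicit bases and eigenvector expansions of individual products, and completeness comes from a distributed search of a polytope. Here the congruences are proved for whole spaces of forms at once. For completeness, we show that a product satisfying a congruence is nearly an Eisenstein series and then compare orders at the cusps. Only level $13$ in weight $4$ needs a longer case analysis. No result of \cite{HMOY} is used.

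Several ingredients are borrowed. The use of $U_p$-eigenspaces and of permutations of the exponents follows \cite{HMOY}. Writing a series as a derivative modulo $5$ or $7$ is Ramanujan's method \cite{Ra}, and trace arguments for $\eta_1^r\eta_p^s$ go back to Newman \cite{Ne}. Akbary and Aygin \cite{AA} used orders at cusps to find the eta quotients among certain Eisenstein series.

Sections 2 and 3 contain the general lemmas. Section 4 proves the congruences and settles levels $5$ and $7$. Section 5 treats completeness at the higher levels. Weights $3$ and $4$ at level $13$ are left to Section 6, and Section 7 records the numerical input.

\section{Orders of quotients of Klein forms}

Extend $a_i$ to an even function of $i$ modulo $p$. For $p\nmid t$, let $\ell_t$ be the value of $\ell$ for the exponents $(a_0,a_t,a_{2t},\ldots,a_{mt})$, and let $\dd t$ be the diamond operator.

\begin{Lemma}\label{orders}
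The series $f=f_{a_0,\ldots,a_m}$ is a product if and only if $b$ and all $\ell_t$ are nonnegative integers. In that case $f$ has no zero in the upper half plane, it has order $b$ at the $m$ cusps above $0$, and there are signs $\epsilon_t$ with
\begin{equation}\label{conj}
\dd tf=\epsilon_t\,q^{\ell_t}\prod_{n\ge1}(1-q^n)^{a_{nt}},\qquad \epsilon_{2t}=(-1)^{\ell_t+b}\epsilon_t,\qquad \sum_{t=1}^m\ell_t+mb=\frac{k(p^2-1)}{24}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $K_i$ be the Klein form $K_{(i/p,0)}(p\tau)$, which equals $q^{i(i-p)/2p}[i]$ for $0<i<p$. Then $f=\eta_p^{24b}\prod_{i=1}^m K_i^{a_i}$. By the transformation laws in \cite[Ch.~2, \S1]{KL}, $K_i$ has order $0$ at the cusps above $0$, and
\[
K_{-i}=K_{i+p}=-K_i,\qquad K_i|_{-1}\gamma=K_{i\alpha}
\]
for $\gamma\in\Gamma_0(p)$ with top row $(\alpha,\beta)$, $2p\mid\beta$. Every element of $\Gamma_0(p)$ has this form up to translations on both sides. This gives the criterion and the first formula. The third is the valence formula.

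For the second we may take $t=1$. If $\alpha$ is odd and $2\alpha\equiv1\pmod p$, then $K_{2j\alpha}=(-1)^jK_j$. Since $f=\eta_p^{24b}\prod_{j=1}^mK_{2j}^{a_{2j}}$, we get $\epsilon_2=(-1)^{\sum ja_{2j}}$. Finally, $p\ell_1=p^2b-\sum j(p-2j)a_{2j}$ shows that $\sum ja_{2j}\equiv\ell_1+b\pmod2$.
\end{proof}

\section{Eigenspace conditions for Ramanujan type congruences}

Put $U\sum c_nq^n=\sum c_{pn}q^n$. For $k\ge2$, let $c$ be a function on $\Z/p\Z$ with $c(0)=0$ and $c(-d)=(-1)^kc(d)$, and with $\sum_d c(d)=0$ if $k=2$. The Eisenstein series
\[
G_c=\sum_{d,n\ge1}c(d)n^{k-1}q^{dn}\in M_k
\]
satisfies $UG_c=p^{k-1}G_c$ and $\dd tG_c=G_{c(t\,\cdot)}$. We use the following standard facts for $k\le5$ \cite[Chs.~4, 5]{DS}, \cite{Li}. The space $M_k$ is spanned by the $G_c$, by Eisenstein series fixed by $U$, and by newforms. A form vanishes at all cusps above $\infty$ exactly when it is the sum of some $G_c$ and a cusp form. The $U$-eigenvalue $\lambda$ of a newform satisfies $0<|\lambda|\le p^{(k-1)/2}$.

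Call a newform \emph{admissible} if $\lambda/p$ is an algebraic integer. This property is Galois invariant.

\begin{Lemma}\label{spec}
If a product $f$ of weight $k\le5$ satisfies a Ramanujan type congruence, then $k\ge2$ and $f$ is the sum of some $G_c$ and a linear combination of admissible newforms. If $k=2$, then $f=G_c$.
\end{Lemma}

\begin{proof}
The forms $U^jf$ converge $p$-adically to the constant term of $f$. The finite dimensional space $M_k(\mathbb Q_p)$ is closed and contains no nonzero constant, so that term is $0$. The forms $(U/p)^jf$ therefore have integer coefficients and span a finitely generated $\Z$-module. Hence $\lambda/p$ is an algebraic integer for every eigenvalue $\lambda$ occurring in $f$. This excludes $\lambda=1$. For $k\le2$ it excludes all newforms, since every conjugate of $\lambda/p$ then has absolute value in $(0,1)$.
\end{proof}

The completeness proofs below use only the conclusion of this lemma, so in them we may replace $f$ by $\pm\dd tf$.

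\begin{Lemma}\label{eis}
For every prime $p\ge5$, the products of the form $G_c$ are exactly the $A_{r,s}$ and the $B_r$. In particular $UA_{r,s}=pA_{r,s}$ and $UB_r=p^2B_r$.
\end{Lemma}

\begin{proof}
Apply the classical identities \cite[Ch.~XX]{WW}
\[
\wp(y)-\wp(z)=\frac{\sigma(z+y)\sigma(z-y)}{\sigma(y)^2\sigma(z)^2},\qquad \wp'(y)=-\frac{\sigma(2y)}{\sigma(y)^4}
\]
to the lattice $\Z+\Z p\tau$ with $y=r\tau$ and $z=s\tau$. They say that $A_{r,s}=G_c$ for $k=2$, $c(\pm r)=1$, $c(\pm s)=-1$, and that $B_r=G_c$ for $k=3$, $c(\pm r)=\pm1$, all other values of $c$ being $0$.

Conversely, let $f=G_c$ be a product. Then $\ell_t=\min\{d\ge1:c(dt)\ne0\}$, and $b=0$ because $f$ is not a cusp form. If $k\ge3$, choose $r\le m$ with $c(r)\ne0$. Then $\ell_t(f)\le\ell_t(B_r)$ for all $t$. Summing over $t$ and using \eqref{conj}, we find that $k=3$ and that $f$ and $B_r$ have the same divisor. So $f=B_r$. If $k=2$, then $\sum_d c(d)=0$ provides $r<s\le m$ with $c(r)c(s)\neq0$, and the same argument gives $f=A_{r,s}$.
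\end{proof}

This proves part (1) of Theorem \ref{main}, and completeness for $k\le2$. It also gives, for all primes, the congruences for $B_m$, $A_{1,m-1}$, $A_{1,m}$ and $A_{m-1,m}$ that are conjectured in \cite{HMOY} and verified there for $p\le101$.

\begin{Lemma}\label{adm}
No admissible newform has level, weight and character order as in the following table.
\[
\begin{array}{c|ccc|cc|cc|ccc}
p&11&11&11&13&13&17&17&19&19&19\\
k&3&4&5&3&5&4&5&3&4&5\\ \hline
\text{order}&10&5&10&4&12&2,4,8&16&18,6&9&18
\end{array}
\]
For $(p,k)=(19,3)$ the only admissible newform is the CM form $q+4q^4+\cdots$. For $(p,k)=(13,4)$ and the character with $\chi(2)=\rho=e^{2\pi i/3}$, the only newform that can be admissible is
\begin{equation}\label{g}
g=q+4\rho^2q^2+2\rho^2q^3+8\rho q^4+\cdots .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega$ be the Teichm\"uller character. By Hida's theorem \cite[Ch.~7]{Hi}, a normalized cuspidal eigenform of level one and weight $w$ whose $p$th coefficient is prime to $p$ is congruent, modulo a prime above $p$, to an eigenform in $S_k(\Gamma_0(p),\omega^{w-k})$ for each $k\ge2$. The latter is not admissible. The $p$th coefficient of $\Delta$ is $1,8,10,7$ modulo $p=11,13,17,19$. Modulo $p=17,19$, that of $\Delta E_4$ is $7,13$, and that of $\Delta E_6$ is $1,6$. The first, second and third orders in a column of the table are those of $\omega^{w-k}$ for $w=12,16,18$. For each listed order the newforms make up a single Galois orbit \cite{LMFDB}, so none is admissible.

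For $(19,3)$ there remain three newforms, with quadratic character. One is congruent to $\Delta$. Its complex conjugate is a different form because $|\lambda|=19$, and the third is the CM form.

For $(13,4)$ the newforms with cubic character make up two orbits, one of them that of $g$ \cite[13.4.c]{LMFDB}. The form congruent to $\Delta$ has $\chi(2)\equiv2^8\equiv9$ and second coefficient congruent to $-24\not\equiv4\cdot9^2\pmod{13}$. It therefore lies in the other orbit.
\end{proof}

\section{Congruences for spaces of forms}

Put $\Theta=q\,d/dq$. Modulo $p$ we have $U\Theta=0$.

\subsection{Levels $5$ and $7$}
Let $w=6$ if $p=5$ and $w=4$ if $p=7$, and let $x\in\mathbb F_p[[q]]$ be the reduction of $E_w$. Since $E_{p-1}\equiv1$ and $E_2\equiv E_{p+1}$, Ramanujan's differential equations give
\[
m\,\Theta x=x^m-1 .
\]
By Kummer's congruences, for $0\le i<m$ the weight one Eisenstein series with constant term $1$ and character $\omega^{wi-1}$ reduces to $x^i$. Multiplying $k$ of these gives forms of character $\omega^{wi-k}$ that reduce to $x^i$, for $0\le i\le k(m-1)$. As $\dim M_k=k(m-1)+1$, they are a basis of $M_k(\Z_p)$. So every $f\in M_k(\Z_p)$ satisfies
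\[
f\equiv F(x),\qquad \dd tf\equiv t^{-k}F(t^wx),\qquad \deg F\le k(m-1),
\]
for a polynomial $F$. Since $x-1$ has order one in $q$, a zero of $\dd tf$ of order $\ell_t$ at $\infty$ gives a factor $(x-t^w)^{\ell_t}$ of $F$.

Let $\Lambda\subset M_k(\Z_p)$ be the lattice of forms vanishing at all cusps above $\infty$. It is stable under $U$. By Lemma \ref{spec}, it contains every product that satisfies a congruence. For $f\in\Lambda$ the polynomial $x^m-1$ divides $F$, so
\[
f\equiv H(x)\,\Theta x,\qquad \deg H\le k(m-1)-m .
\]
If $(p,k)\ne(7,5)$, then $\deg H\le p-2$, and $f$ is a derivative modulo $p$. Hence $U\Lambda\subset p\Lambda$, and every product with all $\ell_t\ge1$ satisfies the congruence.

Let $(p,k)=(7,5)$. Now $\deg H\le7$, and $Uf\equiv0$ if and only if $H$ has no $x^6$ term, because the coefficient of $q^7$ in $E_4^6\,\Theta E_4=\frac17\Theta E_4^7$ is $240\not\equiv0$ modulo $7$. A cusp form is $\eta_1^3\eta_7^3\equiv\Delta\equiv(x^3-1)/1728$ times a form of weight $2$. It thus has $\deg H\le4$ and is annihilated by $U$ modulo $7$.

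If $f\in\Lambda$ and $Uf\equiv0$, then $Uf/7-7^3f$ is a cusp form in $\Lambda$, so $U(Uf/7)\equiv0$. By induction, $Uf\equiv0$ already implies the full congruence. This condition holds for products in $\Lambda$ with $b>0$. If $b=0$, then $\ell_1+\ell_2+\ell_3=10$, so $H$ is a nonzero constant multiple of
\[
(x-1)^{\ell_1-1}(x-2)^{\ell_2-1}(x-4)^{\ell_3-1},
\]
and the condition is $7\mid\ell_1+2\ell_2+4\ell_3$. Solving \eqref{ell} for the $a_i$ gives parts (2) and (3), together with their completeness.

\subsection{The eta quotients}\label{etas}
For $p=11,17$ the form $f=\eta_1^4\eta_p^4\in S_4(\Gamma_0(p))$ is fixed by the Fricke involution $W$. This space consists of new forms, so $U=-pW$ on it \cite{AL}. Hence $Uf=-pf$.

Let $p=11$, $\chi=\left(\frac\cdot{11}\right)$ and $C=\eta_{11}^{11}/\eta_1=q^5+q^6+\cdots$. Define forms of weights $1,2,3$ by
\[
\theta=\sum_{r,s\in\Z}q^{r^2+rs+3s^2},\qquad \phi=\eta_1^2\eta_{11}^2,\qquad \psi=\frac{G_\chi-\theta\phi}3=q^2+5q^3+3q^4+9q^5+10q^6+\cdots .
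\]
We have $\dim M_k(\Gamma_0(11),\chi^k)=k$. The forms $\theta^3\phi,\ \theta\phi^2,\ \phi\psi,\ C$ begin with $q,q^2,q^3,q^5$. They are therefore a basis of the $U$-stable lattice of $11$-integral forms in $M_5(\Gamma_0(11),\chi)$ with constant term $0$. Modulo $11$,
\[
\theta\equiv E_6,\qquad\phi\equiv\Delta,\qquad G_\chi\equiv\Theta^2E_4/240,\qquad C\equiv\Delta^5 .
\]
Since $\Theta$ raises weights by $12$ and $E_{10}\equiv1$, each basis element is congruent to a level one cusp form of weight $60$. By \cite[\S2.2]{Se}, $U$ sends a form modulo $p$ of weight $w$ to one whose weight is at most $p+(w-1)/p$ and is congruent to $w$ modulo $p-1$. Here the image is a cusp form of weight $0$ or $10$, so it is zero. Thus $U/11$ preserves the lattice, and $C$ satisfies the congruence.

\section{Completeness at the higher levels}

From now on $f$ is a product satisfying the conclusion of Lemma \ref{spec}. For $(p,k)=(17,5)$, Lemmas \ref{adm} and \ref{eis} show that there is no such $f$.

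\subsection{The cases $(13,5)$, $(19,4)$ and $(19,5)$}
Let $t$ have order $3$ modulo $p$. By Lemma \ref{adm}, $\dd t$ fixes every admissible newform. So $f-\dd tf=G_c$, and $c$ is integer valued by \eqref{conj}. Since $n^{k-1}\equiv n^2\pmod2$, this series is congruent modulo $2$ to a series $G_{c'}$ of weight $3$. By the $q$-expansion principle \cite{Ka}, the reduction of $f-\dd tf$ is $G_{c'}$ times the $(k-3)$rd power of the Hasse invariant. It therefore vanishes at every supersingular point in characteristic $2$.

The supersingular curve $y^2+y=x^3$ has an automorphism of order $3$ that multiplies its differential by a primitive cube root of unity $\xi$. It also multiplies some point of order $p$ by $t$. At the corresponding point of $X_1(p)$ we have $\dd tf=\xi^{\pm k}f$. As $3\nmid k$, the form $f$ vanishes there. This is impossible, because $\Delta^N/f$ is a holomorphic form with integer coefficients for large $N$.

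\subsection{The cases $(11,3)$, $(11,4)$, $(11,5)$, $(17,4)$ and $(19,3)$}
Here every admissible newform has character $\chi=\left(\frac\cdot p\right)^k$. Let $u(t)=u_t\in\{0,\pm1\}$ be the coefficient of $q$ in $\dd tf$, so that $u_t\ne0$ exactly when $\ell_t=1$. Every character component of $f-G_u$ is $O(q^2)$. A component with character $\chi'\ne\chi$ is a multiple of $G_{\chi'}$, and so is zero. Therefore
\[
f=G_u+h,\qquad h=\sum_{n\ge2}h_nq^n\in M_k(\Gamma_0(p),\chi).
\]

Suppose that $u=0$ or $b>0$. Then $f$ has character $\chi$, so by \eqref{conj} it is $\eta_1^a\eta_p^{2k-a}$ with $ma=12b-k$. This eta quotient has character $\left(\frac\cdot p\right)^a$ and order $k(p+1)/12-b\ge1$. The solutions are the three eta quotients of part (4) and the cusp forms $\eta_1\eta_{19}^5$ and $\eta_1^5\eta_{19}$. The last two are not multiples of $q+4q^4+\cdots$, so they are excluded.

Now let $u\ne0$ and $b=0$. By Lemma \ref{eis} it suffices to show that $h=0$, so suppose $h\neq0$. Arrange that $L=\ell_1$ is the largest of the $\ell_t$. Their mean is $k(p+1)/12$ and one of them is $1$, so $L>k(p+1)/12$. We have $u_1=0$ and
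\[
-h_n=\sum_{d\mid n}u_d\,(n/d)^{k-1}\qquad(n<L).
\]

\emph{Weight $3$.} For $p=11$, $h$ is a multiple of $\psi=q^2+5q^3+\cdots$. For $p=19$ it is a multiple of $3q^2+8q^3+\cdots$, the difference of $G_\chi$ and the CM form. Both contradict $h_2,h_3\in\{0,\pm1\}$.

\emph{The case $(11,4)$.} The $\ell_t$ have sum $20$, and $h$ is a combination of
\[
\phi^2=q^2-4q^3+2q^4+8q^5-5q^6+\cdots,\qquad (\theta\psi-\phi^2)/11=q^3+q^4+q^5+5q^6+\cdots.
\]
The relation $h_4=6h_2+h_3$ reads $u_3=2u_2+u_4$. Since $h\ne0$, at least two of $u_2,u_3,u_4$ are nonzero, whence $L\ge6$. Then $h_5=12h_2+h_3$ gives $u_2=0$ and $u_3=u_4=u_5\ne0$, whence $L\ge9$. Now $h_6=5h_3$ gives $u_6=-3u_3$, a contradiction.

\emph{The case $(11,5)$.} The $\ell_t$ have sum $25$, and $h$ is a combination of $\theta\phi^2=q^2-2q^3-6q^4+\cdots$, $\phi\psi=q^3+3q^4+\cdots$ and $C$. The relation $h_4=3h_3$ gives $u_2=u_3=u_4=0$. So $u_5\ne0$ and $h=-u_5C$. Then $\ell_5=1$ and $\ell_3=2$, whence $L\ge8$. Now $h_6=h_5$ contradicts $u_6=-u_5$.

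\emph{The case $(17,4)$.} The $\ell_t$ have sum $48$. Modulo $q^8$, the last four members of the echelon basis of $M_4(\Gamma_0(17))$ are
\[
q^2+q^6+6q^7,\qquad q^3-2q^6+q^7,\qquad q^4-q^6+2q^7,\qquad q^5+3q^6+q^7 .
\]
The coefficient of $q^6$ gives $34u_2+10u_3+u_4-3u_5+u_6=0$. So $u_2=u_3=u_5=0$ and $u_4=-u_6\ne0$, whence $L\ge8$. The coefficient of $q^7$ gives $u_7=2u_4$, a contradiction.

\section{Level $13$}

Put $f_j=\dd{2^j}f$, $\nu_j=\ell_{2^j}$, $\varepsilon_j=\epsilon_{2^j}$ and $\beta_j=-a_{2^j}$, and let $\nu=(\nu_0,\ldots,\nu_5)$. Then $f_{j+6}=(-1)^kf_j$ and
\[
f_j=\varepsilon_jq^{\nu_j}\Bigl(1+\beta_jq+\bigl(\tfrac12\beta_j(\beta_j+1)+\beta_{j+1}\bigr)q^2+\cdots\Bigr).
\]
If $b=0$, then $\sum\nu_j=7k$ and $\varepsilon_{j+1}=(-1)^{\nu_j}\varepsilon_j$, and solving \eqref{ell} gives
\begin{equation}\label{beta}
19\beta_j=-5k-10\nu_j+10\nu_{j+1}-\nu_{j+2}+6\nu_{j+3}+5\nu_{j+4}-3\nu_{j+5}.
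\end{equation}
Let $R=q\prod_{n\ge1}(1-q^n)^{(n/13)}$, the exponent being the Legendre symbol. For any $b$, \eqref{ell} and \eqref{conj} give
\begin{equation}\label{R}
\prod_{j=0}^5f_j^{(-1)^j}=\pm R^N,\qquad N=\sum_{j=0}^5(-1)^j\nu_j .
\end{equation}

We use two classical facts. The function $s=\eta_1^2/\eta_{13}^2$ is a Hauptmodul for $\Gamma_0(13)$, and the elliptic points of orders $3$ and $2$ are the zeros of $s^2+5s+13$ and $s^2+6s+13$ respectively \cite{Kl}. Also $R^{-1}-3-R=s$ \cite[Ch.~20, Entry 8]{Be}. Fix an elliptic point $P$ with $s(P)=-4-3\rho$. At $P$,
\begin{equation}\label{RP}
R^{-1}-R=-1-3\rho,\qquad |R|\ne1,\qquad R^{-5}-R^5=52-12\rho .
\end{equation}
On values at $P$ of forms of weight $k$, the operator $\dd3$ acts by the $k$th power of a primitive cube root of unity.

\subsection{Weight $3$}
Put $Tf=f+\dd3f+\dd9f=f_0-f_2+f_4$. Let $B=B_1$, which has $\nu=(1,6,3,5,4,2)$ and $N=-5$, and let $B'=\dd2B$.

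\emph{Completeness.} By Lemma \ref{adm}, $Tf=G_c$ with $c(3d)=c(d)$. Thus $Tf=T(xB-yB')$, where $x=c(1)$ and $y=c(2)$ are integers in $[-3,3]$. At $P$ this gives $f_0=xB-yB'$ and $f_1=xB'+yB$. So $(x,y)\ne(0,0)$, the form $f$ is not cuspidal, and $b=0$. Consequently $\prod_{j=0}^5(f_j/\dd{2^j}B)=\pm1$. With $\lambda=B'(P)/B(P)$, we obtain
\[
\bigl|x^2-y^2-xy(\lambda-\lambda^{-1})\bigr|=1 .
\]
By \eqref{R} and \eqref{RP}, $|\lambda^3-\lambda^{-3}|=|52-12\rho|>36$, so $|\lambda-\lambda^{-1}|>3$. Since $3|xy|-|x^2-y^2|\ge1$ when $xy\ne0$, we must have $\{|x|,|y|\}=\{0,1\}$.

Arrange that $(x,y)=(1,0)$ and $\nu_0=1$. Then $f_j=\dd{2^j}B$ at $P$, so $N=-5$ by \eqref{R} and \eqref{RP}. Thus $\nu_2+\nu_4=7$ and $\nu_1+\nu_3+\nu_5=13$, and \eqref{beta} becomes
\[
4\nu_1-9\nu_5=19\beta_0+6\nu_2-88 .
\]
As $Tf=q+4q^2+\cdots$, either $\nu_2\in\{3,4\}$ and $\beta_0=4$, or $\nu_2\in\{2,5\}$ and $\beta_0=4\pm1$. The solutions are $(\nu_1,\nu_2,\nu_5)=(6,3,2)$, $(2,2,3)$, $(7,2,1)$ and $(2,5,1)$. The last two contradict $y=0$. The first is $B$. The second is $f_{6,-3,-1,2,-3,2,0}$, with $\nu=(1,2,2,8,5,3)$.

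\emph{The congruence.} Let $f=f_{6,-3,-1,2,-3,2,0}$. Both $Tf$ and $TB$ are $q+4q^2+10q^3+O(q^4)$, and both of their images under $\dd2$ are $-q^2+O(q^4)$. So $T(f-B)$ has at least $24>21$ zeros and vanishes. Hence $f-B$ is a sum of $13$-integral forms with characters $\chi$ of order $12$.

Each of these is a combination of $G_\chi$ and the unique newform of character $\chi$. With $\zeta=\chi(2)$, that newform is $q-(1-\zeta^2+\zeta^3)q^2+\cdots$ and has $U$-eigenvalue $-13\zeta^2$ \cite[13.3.f.a]{LMFDB}. The coefficients of $q^2$ in the two eigenforms differ by $5+\zeta-\zeta^2+\zeta^3$, whose norm $549$ is prime to $13$. So the combination has $13$-integral coefficients, and every $\dd tf$ satisfies the congruence.

\subsection{Weight $4$}
We show that no $f$ exists. The form $X=\sum_{j=0}^5\rho^{-j}f_j=\sum x_nq^n$ has the character with $\chi(2)=\rho$. We first evaluate it at the elliptic points, which leaves a short list of cases.

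The product $Z=f_{8,-1,-1,-1,0,-1,0}$ has $\nu=(4,5,5,4,5,5)$, and $Z_j=\dd{2^j}Z$ has period $3$ in $j$. Put
\[
\Psi=Z_0+\rho^2Z_1+\rho Z_2=q^4-2\rho q^5+(1-\rho)q^6+(2-2\rho)q^7+\cdots .
\]
The function $\Psi^3/(Z_0Z_1Z_2)$ is a quadratic polynomial in $s$, and its expansion shows that it is $-(s+1-3\rho)^2$. The forms $\Psi s^i$, $0\le i\le4$, are a basis of $M_4(\Gamma_0(13),\chi)$. Comparing coefficients with \eqref{g} gives
\[
g=\Psi s\bigl(s^2+(2-2\rho)s-13\rho\bigr),\qquad h:=\frac{G_\chi-g}{12+5\rho}=\Psi\bigl(s^2+(6+\rho)s+11+2\rho\bigr).
\]
Here $h=q^2+(2-\rho)q^3+\cdots$, so Lemma \ref{adm} yields
\begin{equation}\label{X}
X=x_1g+(x_2-4\rho^2x_1)h .
\end{equation}
Since $\Psi(P)\ne0$, we have $\Psi=3Z$ and $X=3(f_0+f_3)$ at $P$. Therefore
\begin{equation}\label{V}
V:=\frac{f_0+f_3}Z(P)=-\rho x_1-(3+2\rho)z,\qquad\text{where } z=x_2-6x_1 .
\end{equation}

\begin{Lemma}\label{val}
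We have $b=0$ and $|N|\in\{0,10,20\}$. In these three cases $V$ is a sixth root of unity times $2$, $4$ and $2+16\rho$ respectively.
\end{Lemma}

\begin{proof}
Fix a prime $\mathfrak p$ of $\overline{\mathbb Q}$ above $2$. The functions $f_j/Z_i$ have integer coefficients and have poles only above $\infty$. So they are integral over $\Z[s]$, with norm $\pm s^{6b}$, and their values at elliptic points are $\mathfrak p$-units.

At an elliptic point $Q$ of order $2$ we have $f_{j+3}=f_j$ and $s\equiv1\pmod{\mathfrak p}$. So $X/Z\equiv0$ there, while $\Psi/Z$ is a unit. By \eqref{X}, $x_2\equiv\rho x_1$, and hence $V\equiv0$. Thus $v=(f_0/f_3)(P)\equiv1$.

By \eqref{R}, $v^3=\pm R(P)^N$, and by \eqref{RP}, $R(P)$ has order $5$ modulo $\mathfrak p$. Since $\sum\nu_j=28-6b$, we conclude that $10\mid N$ and $|N|\le22-6b$.

By \eqref{RP}, one root of $\kappa-\kappa^{-1}=4\rho^2$ satisfies $\kappa^3=R(P)^{-5}$. As $\kappa\equiv v\equiv1$, it follows that $v=\pm\kappa^{-N/5}$. According as $|N|=0,10,20$, the number $v+2+v^{-1}$ is therefore
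\[
4\ \text{ or }\ 0,\qquad -16\rho\ \text{ or }\ 4+16\rho,\qquad (2+16\rho)^2\ \text{ or }\ -16\rho(4+16\rho).
\]
The norm above gives $V^6=\pm s(P)^{6b}(v+2+v^{-1})^3$. The second alternative never occurs. For $N=0$ it would make the constant \eqref{R} equal to $-1$, whereas its value at $Q$ is $1$. For $N\neq0$ it would make the integer $|V|^2$ irrational.

Finally, if $b>0$, then $X=x_1g$ and $V=(22+23\rho)x_1$. So $3$ divides $|V|^2$, which is $4\cdot13^b$ or $16\cdot13^b$. Hence $b=0$.
\end{proof}

The sixth roots of unity represent the six nonzero classes modulo $3+2\rho$. So \eqref{V} and Lemma \ref{val} show that $x_1\ne0$, and that $x_1$ and $|N|$ determine $z$:
\begin{equation}\label{ztab}
\begin{array}{c|ccc}
x_1&N=0&|N|=10&|N|=20\\ \hline
1&-\rho&-2-\rho&6+\rho\\
1+\rho^2&\rho^2&-2-\rho^2&6+5\rho^2\\
1-\rho^2&\rho^2&-\rho^2&2+7\rho^2\\
2&0&-2\rho&-2+4\rho
\end{array}
\end{equation}
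We compare this with the values given by the products, namely
\begin{equation}\label{z}
x_1=\sum_{\nu_j=1}\varepsilon_j\rho^{-j},\qquad z=\sum_{\nu_j=1}\varepsilon_j(\beta_j-6)\rho^{-j}+\sum_{\nu_j=2}\varepsilon_j\rho^{-j}.
\end{equation}

Group the indices into three pairs $\{j,j+3\}$. Put $\mu_j=\min(\nu_j,\nu_{j+3})$ and $\delta_j=(-1)^j(\nu_j-\nu_{j+3})$, both of period $3$. Then $N=\delta_0+\delta_1+\delta_2$ and
\[
S:=\mu_0+\mu_1+\mu_2=14-\tfrac12\bigl(|\delta_0|+|\delta_1|+|\delta_2|\bigr)\ge3 .
\]
By \eqref{beta}, $\beta_j+\beta_{j+3}=\nu_{j+1}+\nu_{j+4}-8$, and
\[
e_j:=(-1)^j(\beta_{j+3}-\beta_j)=(16\delta_j+5\delta_{j+1}-2\delta_{j+2})/19 .
\]
So if $\delta_j\ne0$, the index of lower order in pair $j$ has $\beta=\gamma_j+\mu_{j+1}-4$, where $\gamma_j=\frac12(|\delta_{j+1}|+e_j\operatorname{sgn}\delta_j)$. Integrality of $e_0$ means $\delta_0\equiv7\delta_1-2N\pmod{19}$. Up to sign and cyclic shift, this leaves the following rows, grouped by $N=0,10,20$.
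{\small\[
\begin{array}{ccc|ccc|ccc}
\delta&\gamma&S&\delta&\gamma&S&\delta&\gamma&S\\ \hline
(0,0,0)&&14&(6,1,3)&(3,2,5)&9&(9,7,4)&(8,5,7)&4\\
(2,3,-5)&(3,3,3)&9&(11,-1,0)&(5,1,*)&8&(12,2,6)&(6,4,10)&4\\
(7,1,-8)&(4,3,6)&6&(8,4,-2)&(6,2,4)&7&(14,5,1)&(9,2,9)&4\\
(4,6,-10)&(6,6,6)&4&(5,9,-4)&(8,5,4)&5&(17,0,3)&(7,*,12)&4\\
&&&(13,2,-5)&(7,2,7)&4&(11,10,-1)&(11,4,5)&3\\
&&&(14,-6,2)&(8,4,10)&3&&&\\
&&&(16,-3,-3)&(8,4,7)&3&&&
\end{array}
\]}%
Let $w_j$ be the sum of the $\varepsilon_i$ over the indices of order $2$ in pair $j$. If $\mu_j=1$, then $w_j=\pm1$ when $|\delta_j|=1$, and $w_j=0$ otherwise. Since $x_1\ne0$, some index has order $1$. There are four cases.

\emph{One index has order $1$.} Arrange that $\nu_0=\varepsilon_0=1$. Then $x_1=1$ and
\[
z=(\gamma_0+\mu_1-10+w_0-w_1)+(w_2-w_1)\rho .
\]
By \eqref{ztab}, $w_2-w_1$ is odd. The row with $S=5$ has no zero $\delta_j$, so exactly one of $\mu_1,\mu_2$ equals $2$. Hence $S\ge6$, $|N|\le10$ and $w_2-w_1=-1$. If $\mu_1=2$, we need $\gamma_0+w_0\ge7$, which no row with $S\ge6$ allows. If $\mu_2=2$, we need $\gamma_0+w_0+S=13$ for $N=0$, or $11$ for $|N|=10$. The only solution is $\delta=(-2,8,4)$, that is, $\nu=(1,4,6,3,12,2)$. There $w_2=\varepsilon_5=1$ instead of $-1$.

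\emph{Two indices have order $1$, in different pairs.} Arrange that they lie in pairs $0$ and $1$, with signs $1$ and $\varepsilon$. Then $S\ge4$, $x_1=1+\varepsilon\rho^2$ and
\[
z=(\gamma_0-9+w_0-w_2)+\bigl(\varepsilon(\gamma_1+S-12)+w_1-w_2\bigr)\rho^2 .
\]
So $\gamma_0+w_0-w_2$ must be $9$ for $N=0$, must be $7$ or $9$ for $|N|=10$, and must be $15$ or $11$ for $|N|=20$. Note that $w_2=0$ if $S>4$, and that for $S=4$ it is odd exactly when $\delta_2\ne0$. The only required value that occurs is $11$, with $S=4$ and $(\gamma_0,\gamma_1)=(10,6)$ or $(9,9)$. Then $\varepsilon=-1$, and the coefficient of $\rho^2$ is at most $3$ instead of $7$.

\emph{Three indices have order $1$, in different pairs.} Then $S=3$. Since $x_1\ne0$, we may take the signs in pairs $0,1,2$ to be $+,-,-$, so that $x_1=2$. In the basis $1,\rho$, the second coordinate of $z$ is $\gamma_1-\gamma_2+w_2-w_1$. It must be $-2$ for $|N|=10$ and $4$ for $|N|=20$, and no row with $S=3$ gives this.

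\emph{Both indices of some pair have order $1$.} The three rows containing a zero allow us to take $\nu$ to be one of the twenty vectors
\[
(1,r,13-r,1,r,13-r),\qquad(1,r,7-r,1,r+11,8-r),\qquad(1,r,20-r,1,r+3,3-r).
\]
With $\varepsilon_0=1$, pair $0$ contributes $2,2,0$ respectively to $x_1$, and $2r-20$, $2r-9$, $1$ to $z$. Substituting \eqref{z} into \eqref{V}, only $\nu=(1,10,3,1,10,3)$ satisfies Lemma \ref{val}. This product has $(x_1,x_2,x_3)=(2,12,40-2\rho)$, whereas \eqref{X} requires $x_3=44$.

This completes the proof of Theorem \ref{main}.\qed

\section{Discussion of the computations}

Apart from dimensions and the few Fourier coefficients quoted above, the only tabulated input is the number of Galois orbits in the spaces of Lemma \ref{adm}. These numbers are independent of the products. Each can be recovered by factoring the characteristic polynomial of $T_2$, of degree at most $6$, over the field of values of the character.

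The space $S_3(\Gamma_1(17))$ contains two Galois orbits of newforms, and the argument of Lemma \ref{adm} excludes only one of them. This is why completeness for $(p,k)=(17,3)$ is not proved here. That case still rests on the computation in \cite{HMOY}, which we have not repeated.

\end{document}
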